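\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title{A direct proof of Mosco convergence for Lipschitz sound-hard scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Menegatti and Rondi. For compact sets made of uniformly Lipschitz hypersurfaces that meet in a controlled way along their boundaries, Hausdorff convergence implies Mosco convergence of the Sobolev spaces on the complements.

The approximating functions come from an explicit change of variables in a thin layer. No subsequences, limit charts or extension operators are needed.
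\end{abstract}

\section{Introduction}

Suppose that a time-harmonic acoustic wave, with field $u^i$ and wavenumber $k>0$, hits a sound-hard scatterer. The scatterer is described by a compact set $K\subset\R^N$, $N\geq2$, with connected complement, and the total field $u=u^i+u^s$ satisfies
\begin{equation}\label{scat}
\left\{\begin{array}{ll}
\Delta u+k^2u=0&\text{in }\R^N\setminus K\\
\partial u/\partial\nu=0&\text{on }\partial K\\
\partial u^s/\partial r-\mathrm{i}ku^s=o(r^{-(N-1)/2})&\text{as }r=\|x\|\to\infty.
\end{array}\right.
\end{equation}
One would like $u$ to depend continuously on $K$ in the Hausdorff distance. For Neumann conditions this requires some regularity, as the Neumann sieve shows, \cite{Mur}. Menegatti and Rondi, \cite{MR}, reduced the stability of \eqref{scat} along a sequence $K_n\to K$ to a uniform Sobolev inequality and to the Mosco convergence of $H^1(\Omega\setminus K_n)$ to $H^1(\Omega\setminus K)$, where $\Omega$ is a large ball. This note concerns the second requirement.

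In the plane, after the work of Chambolle and Doveri, \cite{CD}, Bucur and Varchon, \cite{BV}, characterized Mosco convergence for sets with a bounded number of components.

In higher dimensions, Giacomini, \cite{Gia}, treated subsets of Lipschitz hypersurfaces satisfying a cone condition. The theorem in \cite[Section~3]{MR}, which is the one we reprove, allows several hypersurfaces to meet along their boundaries. It was carried over to $H(\mathrm{curl})$ by Liu, Rondi and Xiao, \cite{LRX}. Fornoni and Rondi, \cite{FR}, extended it to a larger class of sets and to $W^{1,p}$, $1<p\leq2$, still relying on the argument of \cite{Gia,MR}.

That argument first passes to the limit in the geometry. Along a subsequence, the hypersurfaces, their boundaries and their charts converge, and one must show that the limit of the boundaries is the boundary of the limit. This set is discarded because it has zero capacity. A function is then extended by reflection from each side of $K$ in a limit chart, and the two extensions are joined along $K_n$.

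Here we work with one $K_n$ at a time. In a chart that flattens $K_n$, the set $K$ lies in a thin layer around a hyperplane. We push each of the two half-spaces off that layer, by a map which is the identity outside a layer twice as thick. Composition with this map turns a function that may jump across $K$ into one that may jump only across $K_n$. The error is bounded by the norm of the function on the layer, so it tends to zero.

This step replaces the two compactness lemmas of \cite[Section~3]{MR}, the extraction of limit charts and the reflection argument. It uses no regularity of $K$, and it treats points of $\partial\Omega$ like any others. From \cite{Gia,MR} we keep the plan of truncating, cutting off near the boundaries of the hypersurfaces and using a partition of unity. Our cut-off is the classical logarithmic one, so no theorem on capacity is invoked. Deformations near a Lipschitz boundary are familiar in spectral stability. Burenkov and Davies, \cite{BD}, push a domain into itself, and Barbatis, Burenkov and Lamberti, \cite[Section~7]{BBL}, use bi-Lipschitz maps that differ from the identity on a small set. What we add is the use of such a map on both sides of the varying set $K_n$, in its own charts.

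Section~\ref{localsec} contains the local construction. In Section~\ref{mainsec} we recall the class of \cite{MR}, verify two properties of its elements, and prove the convergence result, Theorem~\ref{main}.

\section{Transfer of Sobolev functions between nearby screens}\label{localsec}

Points of $\R^N$ are written $y=(y',y_N)$. We set
$$\pi=\{y_N=0\},\qquad \pi^+=\{y_N=0,\ y_{N-1}\geq0\},\qquad \pi^0=\{y_N=y_{N-1}=0\}.$$
The open ball of radius $t$ about $x$ is $B_t(x)$, with $B_t=B_t(0)$, and $B_t(E)=\{x:\dist(x,E)<t\}$, where $\dist(x,\emptyset)=+\infty$. Lebesgue measure is denoted by $|\cdot|$. For $L\geq1$, a map $\Phi$ is \emph{$L$-bi-Lipschitz} if
$$L^{-1}\|z-w\|\leq\|\Phi(z)-\Phi(w)\|\leq L\|z-w\|$$
on its domain. For $D$ open, $u\in H^1(D)$ and $G\subset\R^N$ measurable, we write
$$[u]_G=\Big(\int_{G\cap D}|u|^2+\|\nabla u\|^2\Big)^{1/2}.$$
The difference of two functions is taken on the intersection of their domains.

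\subsection{Mosco convergence}

Fix a bounded open set $\Omega\subset\R^N$. Compact sets $K_n\subset\overline\Omega$ converge to a compact set $K$ in the Hausdorff distance if there are positive numbers $\varepsilon_n\to0$ such that
\begin{equation}\label{haus}
K_n\subset B_{\varepsilon_n}(K)\quad\text{and}\quad K\subset B_{\varepsilon_n}(K_n).
\end{equation}
Identifying $u$ with the pair $(u,\nabla u)$, extended by zero, we regard $A_n=H^1(\Omega\setminus K_n)$ and $A=H^1(\Omega\setminus K)$ as closed subspaces of $L^2(\Omega,\R^{N+1})$. Then $A_n$ converges to $A$ \emph{in the sense of Mosco} if
\begin{enumerate}[(M1)]
\item every weak limit of a sequence $u_k\in A_{n_k}$, with $n_k\to\infty$, lies in $A$;
\item $\dist(u,A_n)\to0$ for every $u\in A$.
\end{enumerate}
If $|K|=|K_n|=0$, the distance between $u\in A$ and $v\in A_n$ is $[u-v]_\Omega$.

\subsection{Bi-Lipschitz maps}

We use two textbook results. The first is invariance of domain, \cite[Theorem~2B.3]{Hat}: a continuous injective map from an open subset of $\R^d$ into $\R^d$ has open image. The second is the change of variables in Sobolev spaces, \cite[Theorem~2.2.2]{Zie}: if $U,D\subset\R^N$ are open, $F:U\to D$ is $L$-bi-Lipschitz and $u\in H^1(D)$, then $u\circ F\in H^1(U)$ and the chain rule holds almost everywhere. In particular,
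\begin{equation}\label{change}
[u\circ F]_G\leq L^{1+N/2}[u]_{F(G)}\quad\text{for any measurable }G\subset U.
\end{equation}

We call a point of a set $X$ \emph{$d$-regular} if it has a relatively open neighbourhood in $X$ homeomorphic to an open subset of $\R^d$.

\begin{lem}\label{ball}
Let $X\subset\R^N$ be closed, let $x\in X$, and suppose that all points of $X\cap B_t(x)$ are $d$-regular. If $\Phi:X\cap B_t(x)\to\R^d$ is $L$-bi-Lipschitz, then its image is open and contains the open ball of radius $t/L$ about $\Phi(x)$.
\end{lem}

\begin{proof}
The image is open by invariance of domain. If $\Phi(z_k)\to y$ with $y$ in the ball, then $z_k$ is a Cauchy sequence. Its limit $z\in X$ satisfies $\|z-x\|\leq L\|y-\Phi(x)\|<t$, so $y=\Phi(z)$. Thus the image meets the ball in a nonempty, open and relatively closed set.
\end{proof}

The next lemma is the main step. Notice that the set $S'$ need not have any regularity.

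\begin{lem}\label{push}
Let $S,S'\subset\R^N$ be compact and let $\Phi:B_\rho(x)\to\R^N$ be $L$-bi-Lipschitz. Assume that
$$S\cap B_\rho(x)=\Phi^{-1}(\pi),\qquad S'\subset B_\varepsilon(S),\qquad 0<\varepsilon\leq\rho/(4L^2).$$
Then for any $u\in H^1(\R^N\setminus S')$ there are $v\in H^1(B_{\rho/2}(x)\setminus S)$ and a measurable set $\Sigma$ such that
$$[v-u]_{B_{\rho/2}(x)}\leq C[u]_\Sigma,\qquad |\Sigma|\leq C\rho^{N-1}\varepsilon,$$
where $C$ depends on $N$ and $L$ only.
\end{lem}

\begin{proof}
Let $h=L\varepsilon$ and $\Sigma=\{z\in B_\rho(x):|\Phi_N(z)|\leq2h\}$. Then $|\Sigma|\leq L^N(2L\rho)^{N-1}4h$. Any $w\in S'\cap B_{3\rho/4}(x)$ is at distance less than $\varepsilon$ from a point of $S\cap B_\rho(x)$, hence
\begin{equation}\label{layer}
|\Phi_N(w)|<h\quad\text{for any }w\in S'\cap B_{3\rho/4}(x).
\end{equation}
On the half-spaces $\{\pm y_N>0\}$ define
$$T(y)=\big(y',\ \pm\max\{|y_N|,\ h+|y_N|/2\}\big).$$
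This map is $2$-bi-Lipschitz on each half-space, moves points by less than $h$, and takes values in $\{|y_N|>h\}$. It is the identity on $\{|y_N|>2h\}$ and sends $\{0<|y_N|\leq2h\}$ into itself.

For $z\in B_{\rho/2}(x)$, Lemma~\ref{ball} with $X=\R^N$ gives $B_h(\Phi(z))\subset\Phi(B_{\rho/4}(z))$. Therefore
$$F=\Phi^{-1}\circ T\circ\Phi:\ B_{\rho/2}(x)\setminus S\longrightarrow B_{3\rho/4}(x)$$
is well defined, and by \eqref{layer} its image avoids $S'$. Its domain is the disjoint union of the two open sets where $\pm\Phi_N>0$, and $F$ is $2L^2$-bi-Lipschitz on each of them. Hence $v=u\circ F$ belongs to $H^1(B_{\rho/2}(x)\setminus S)$.

On the open set $B_{\rho/2}(x)\setminus\Sigma$ we have $v=u$. Since $F$ sends points of $\Sigma$ to points of $\Sigma$, \eqref{change} yields
$[v-u]_{B_{\rho/2}(x)}\leq[v]_\Sigma+[u]_\Sigma\leq C[u]_\Sigma$.
\end{proof}

\section{Convergence for unions of Lipschitz hypersurfaces}\label{mainsec}

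Fix $r>0$, $L\geq1$ and a nondecreasing function $\omega:(0,+\infty)\to(0,+\infty)$. From now on $C$ denotes constants depending only on $N$, $r$, $L$, $\omega$ and the diameter of $\Omega$. The following notions are taken from \cite[Section~3]{MR}.

A compact set $\Gamma\subset\overline\Omega$ is a \emph{Lipschitz hypersurface} with constants $r$ and $L$ if each $x\in\Gamma$ has a chart $\Phi_x:B_r(x)\to\R^N$ such that
\begin{enumerate}[a)]
\item $\Phi_x$ is $L$-bi-Lipschitz;
\item $\Phi_x(x)=0$ and $\Phi_x(\Gamma\cap B_r(x))\subset\pi$;
\item either $\Phi_x(\Gamma\cap B_r(x))$ contains a neighbourhood of $0$ in $\pi$, or it is equal to $\Phi_x(B_r(x))\cap\pi^+$.
\end{enumerate}
In the first case of c), $x$ is an \emph{interior point}. The remaining points form the \emph{boundary} of $\Gamma$, which we denote by $b\Gamma$ and which may be empty.

\begin{defin}\label{class}
A compact set $K\subset\overline\Omega$ is in the class $\tilde{\mathcal B}=\tilde{\mathcal B}(r,L,\omega)$ if
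\begin{enumerate}[1)]
\item $\hat K=K\cup\partial\Omega$ is the union of finitely many nonempty Lipschitz hypersurfaces $K^1,\dots,K^M$ with constants $r$ and $L$;
\item if $x\in K^i$ and $\dist(x,bK^i)\geq\delta>0$, then $\dist(x,K^j)\geq\omega(\delta)$ for all $j\neq i$.
\end{enumerate}
For each such $K$ we fix a decomposition and put $E(K)=bK^1\cup\dots\cup bK^M$.
\end{defin}

In \cite{MR} it is also assumed that $\omega$ is left-continuous and that $\partial\Omega$ is a finite union of hypersurfaces without boundary. We shall not use these assumptions. We only need to know that $E(K)$ has codimension two and that $\hat K$ can be flattened away from it. Facts of this kind are used in \cite{MR} as well. We include their verification in full.

\begin{lem}\label{geom}
Any $K\in\tilde{\mathcal B}$ has the following properties.
\begin{enumerate}[i)]
\item If $0<t\leq r/2$, then $|B_t(\hat K)|\leq Ct$ and $|B_t(E(K))|\leq Ct^2$.
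\item Let $0<s\leq r$ and $\rho=\min\{s/L^2,\omega(s)\}$. If $x\in\hat K$ and $\dist(x,E(K))\geq s$, there is an $L$-bi-Lipschitz map $\Phi:B_\rho(x)\to\R^N$ with $\hat K\cap B_\rho(x)=\Phi^{-1}(\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
An interior point of $K^i$ is $(N-1)$-regular by definition. Conversely, an $(N-1)$-regular point $z$ is interior, by Lemma~\ref{ball} applied to $\Phi_z$ on a small neighbourhood of $z$ in $K^i$. If $x\in bK^i$, then c) and the openness of $\Phi_x(B_r(x))$ show that the points sent by $\Phi_x$ into $\pi^+\setminus\pi^0$ are $(N-1)$-regular. Thus
\begin{equation}\label{edge}
\Phi_x(bK^i\cap B_r(x))\subset\pi^0\quad\text{for any }x\in bK^i.
\end{equation}

To prove i), we first bound $M$. Each $K^i$ contains a point $z_i$ with $\dist(z_i,bK^i)\geq c=r/(2L^2)$. This is clear if $bK^i$ is empty. Otherwise take $x\in bK^i$ and $z_i=\Phi_x^{-1}(\frac r{2L}e_{N-1})$, which exists by Lemma~\ref{ball} and lies in $K^i$ by c). The bound then follows from $\|z_i-x\|\leq r/2$ and \eqref{edge}. By 2), the points $z_i\in\overline\Omega$ are at least $\omega(c)$ apart, so $M\leq C$.

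Now let $Z=K^i$ and $q=1$, or $Z=bK^i$ and $q=2$. A maximal $r/2$-separated subset of $Z$ gives a cover of $Z$ by at most $C$ balls $B_{r/2}(x)$ with $x\in Z$. By b) or \eqref{edge}, $\Phi_x$ maps $B_t(Z\cap B_{r/2}(x))$ into the part of $B_{Lr}$ within distance $Lt$ of a subspace of codimension $q$. Hence $|B_t(Z)|\leq Ct^q$, and summing over $i$ gives i).

To prove ii), let $x\in K^i$. All points of $K^i\cap B_s(x)$ are interior, so $\Phi_x(K^i\cap B_s(x))\supset\pi\cap B_{s/L}$ by Lemma~\ref{ball}. Since $\Phi_x$ is injective and maps $B_\rho(x)$ into $B_{s/L}$, a point $z\in B_\rho(x)$ lies in $K^i$ if and only if $\Phi_x(z)\in\pi$. By 2), no other $K^j$ meets $B_\rho(x)$. So we may take $\Phi=\Phi_x|_{B_\rho(x)}$.
\end{proof}

We can now prove the theorem of Menegatti and Rondi. In their statement the limit belongs to $\tilde{\mathcal B}$, but the proof below does not need this information.

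\begin{teo}\label{main}
If $K_n\in\tilde{\mathcal B}(r,L,\omega)$, $n\in\mathbb N$, and $K_n$ tends to a compact set $K$ in the Hausdorff distance, then $A_n=H^1(\Omega\setminus K_n)$ tends to $A=H^1(\Omega\setminus K)$ in the sense of Mosco.
\end{teo}

\begin{proof}
Let $\varepsilon_n$ be as in \eqref{haus}, $\hat K=K\cup\partial\Omega$ and $E_n=E(K_n)$. We have $\hat K\subset B_{\varepsilon_n}(\hat K_n)$, so Lemma~\ref{geom}~i) gives $|\hat K_n|=|\hat K|=0$.

For (M1), let $u_k\in A_{n_k}$ and let $(u_k,\nabla u_k)$ converge weakly to $(v,V)$. The support of any $\psi\in C_c^\infty(\Omega\setminus K)$ misses $K_{n_k}$ for large $k$. Passing to the limit in $\int u_k\nabla\psi=-\int\psi\nabla u_k$, we find $V=\nabla v$ in $\Omega\setminus K$. As $|K|=0$, this means that $(v,V)\in A$.

For (M2), it suffices to consider bounded $u\in A$, since such functions are dense by truncation. Setting $u=0$ outside $\overline\Omega$, we have $u\in H^1(\R^N\setminus\hat K)$. By absolute continuity of the integral,
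$$\mu(t)=\sup\{[u]_G:\ |G|\leq t\}\longrightarrow0\quad\text{as }t\to0^+.$$
Fix an integer $m\geq1$ with $2^{-m}\leq r/2$, and put $s=4^{-m}/2$ and $\rho=\min\{s/L^2,\omega(s)\}$.

We first cut off near $E_n$. Let $f$ be the continuous function which is $0$ on $[0,4^{-m}]$, is $1$ on $[2^{-m},+\infty]$, and increases affinely by $1/m$ on each of the $m$ dyadic intervals in between. Let $\eta_n=f(\dist(\cdot,E_n))$. By Lemma~\ref{geom}~i),
$$|\{\eta_n\neq1\}|\leq C4^{-m},\qquad
\int\|\nabla\eta_n\|^2\leq\sum_{k=m+1}^{2m}\frac{4^k}{m^2}\,|B_{2^{1-k}}(E_n)|\leq\frac Cm.$$
Consequently, for every $n$,
\begin{equation}\label{cut}
[u-\eta_nu]_\Omega\leq\mu(C4^{-m})+Cm^{-1/2}\|u\|_{L^\infty}.
\end{equation}

Next we approximate $\eta_nu$ by an element of $A_n$. Independently of $n$, cover $\overline\Omega$ by finitely many balls $U_j=B_{\rho/8}(a_j)$ and choose $\theta_j\in C_c^\infty(U_j)$ with $\sum_j\theta_j=1$ on $\overline\Omega$. Let $n$ be so large that $\varepsilon_n\leq\rho/(8L^2)$. For each $j$, let $x$ be a point of $\hat K_n$ nearest to $a_j$, and define $v_{n,j}\in H^1(U_j\setminus\hat K_n)$ as follows.
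\begin{itemize}
\item If $\|x-a_j\|\geq\rho/4$, then $U_j$ does not meet $\hat K$. We take $v_{n,j}=u$.
\item If $\|x-a_j\|<\rho/4$ and $\dist(x,E_n)<s$, then $U_j\subset B_{2s}(E_n)$, so $\eta_n=0$ on $U_j$. We take $v_{n,j}=0$.
\item If $\|x-a_j\|<\rho/4$ and $\dist(x,E_n)\geq s$, then $U_j\subset B_{\rho/2}(x)$. By Lemma~\ref{geom}~ii), we may apply Lemma~\ref{push} with $S=\hat K_n$ and $S'=\hat K$. It provides $v_{n,j}$ with $[v_{n,j}-u]_{U_j}\leq C\mu(C\varepsilon_n)$.
\end{itemize}
The functions $\eta_n\theta_j$ have compact support in $U_j$, and they are bounded and Lipschitz uniformly in $n$. Hence
$$u_n=\sum_j\eta_n\theta_j\,v_{n,j},$$
restricted to $\Omega\setminus K_n$, belongs to $A_n$. Moreover, for a constant $C_m$ independent of $n$,
\begin{equation}\label{glue}
[u_n-\eta_nu]_\Omega\leq\sum_j[\eta_n\theta_j(v_{n,j}-u)]_{U_j}\leq C_m\,\mu(C\varepsilon_n),
\end{equation}
because the terms from the first two cases vanish. From \eqref{cut} and \eqref{glue} we obtain
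$$\limsup_{n\to\infty}\dist(u,A_n)\leq\mu(C4^{-m})+Cm^{-1/2}\|u\|_{L^\infty}.$$
Letting $m\to\infty$ proves (M2).
\end{proof}

\begin{oss}
The class $\tilde{\mathcal B}$ enters the proof only through Lemma~\ref{geom}. The theorem therefore holds for any family of compact sets $K$, with associated closed sets $E(K)$, that satisfies i) and ii) with uniform constants. The proof also applies to $W^{1,p}$, $1<p\leq2$. Indeed, the analogue of \eqref{change} holds for every $p$, and $\|\nabla\eta_n\|_{L^p(\Omega)}\leq Cm^{-1/2}$ by H\"older's inequality.
\end{oss}

\begin{thebibliography}{99}

\bibitem{BBL} G.~Barbatis, V.~I.~Burenkov and P.~D.~Lamberti, \emph{Stability estimates for resolvents, eigenvalues and eigenfunctions of elliptic operators on variable domains}, in Around the Research of Vladimir Maz'ya II, Springer, New York, 2010; arXiv:0810.3823.

\bibitem{BV} D.~Bucur and N.~Varchon, \emph{Boundary variation for a Neumann problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 807--821.

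\bibitem{BD} V.~I.~Burenkov and E.~B.~Davies, \emph{Spectral stability of the Neumann Laplacian}, J. Differential Equations \textbf{186} (2002), 485--508; arXiv:math/0106160.

\bibitem{CD} A.~Chambolle and F.~Doveri, \emph{Continuity of Neumann linear elliptic problems on varying two-dimensional bounded open sets}, Comm. Partial Differential Equations \textbf{22} (1997), 811--840.

\bibitem{FR} M.~Fornoni and L.~Rondi, \emph{Mosco convergence of Sobolev spaces and Sobolev inequalities for nonsmooth domains}, Calc. Var. Partial Differential Equations \textbf{62} (2023); arXiv:2203.04004.

\bibitem{Gia} A.~Giacomini, \emph{A stability result for Neumann problems in dimension $N\geq3$}, J. Convex Anal. \textbf{11} (2004), 41--58; arXiv:math/0205075.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{LRX} H.~Liu, L.~Rondi and J.~Xiao, \emph{Mosco convergence for $H(\mathrm{curl})$ spaces, higher integrability for Maxwell's equations, and stability in direct and inverse EM scattering problems}, J. Eur. Math. Soc. \textbf{21} (2019), 2945--2993; arXiv:1603.07555.

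\bibitem{MR} G.~Menegatti and L.~Rondi, \emph{Stability for the acoustic scattering problem for sound-hard scatterers}, Inverse Probl. Imaging \textbf{7} (2013), 1307--1329; arXiv:1301.6996.

\bibitem{Mur} F.~Murat, \emph{The Neumann sieve}, in Nonlinear Variational Problems, Res. Notes in Math. \textbf{127}, Pitman, Boston, 1985, 24--32.

\bibitem{Zie} W.~P.~Ziemer, \emph{Weakly Differentiable Functions}, Springer, New York, 1989.

\end{thebibliography}

\end{document}
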